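\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DA}{\mathrm{DA}}

\title{Mistaken Agents in Matching Markets of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many applicants misreport their preferences under the applicant-proposing Deferred Acceptance (DA) mechanism, although few lose by doing so. We show that the outcome is then close to the truthful one, without any large-market assumption. Suppose that each applicant's list of acceptable colleges ends after any given entry with probability at least $\alpha$, and that she is truthful with probability at least $\gamma$. In every market, including one-to-one markets, the expected number of applicants who miss their truthful assignment is at most $10/(\alpha^2\gamma)$ times the expected number who lose from their own misreport. The order of this multiplier is optimal, and neither condition can be dropped. Top Trading Cycles obeys no such bound.
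\end{abstract}

\section{Introduction}

The case for the applicant-proposing Deferred Acceptance (DA) mechanism rests on two facts. Truth-telling is a dominant strategy for applicants, and truthful reports produce their optimal stable matching. Most of what is known about DA concerns that matching. Yet applicants often do not report truthfully. In three field studies summarized by Artemov, Che and He (2022, Table 1; henceforth ACH), 17--35\% of the relevant applicants made an identifiable error. At most a fifth of these errors were \emph{payoff-relevant}, meaning that the applicant's assignment would have changed had she alone corrected her report.

Does the rarity of payoff-relevant mistakes justify the truthful prediction? There are two reasons for doubt. One such mistake can start a long chain of displacements. Moreover, DA is \emph{bossy}: a misreport that does nothing to its author may change the assignments of others, and most observed misreports do nothing to their authors.

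ACH give a positive answer in a limit. They fix the number of colleges and let every capacity grow. Cutoffs then converge, no applicant can move them, and regular approximate equilibria approach the unique stable matching of the limit economy. This result has no rate. It also does not apply to markets made of many small programs, such as the residency match, where misreporting is documented as well (Rees-Jones, 2018). In such markets cutoffs remain random, one applicant can move them, and there may be many stable matchings.

We show that none of these limit properties is needed. Our conditions concern one applicant at a time. First, her outside option is uncertain: her list of acceptable colleges ends after any given entry with probability at least $\alpha$. Second, as in ACH, she reports truthfully with probability at least $\gamma$. Her behavior is otherwise arbitrary. Theorem~\ref{main} states that
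\[
\E\,\#\{\text{applicants who miss their truthful assignment}\}
\ \le\ \frac{10}{\alpha^2\gamma}\ \E\,\#\{\text{payoff-relevant mistakes}\}.
\]
The multiplier does not depend on the number of applicants, the number of colleges, the capacities or the priorities. The number of payoff-irrelevant mistakes does not appear at all. Theorem~\ref{sharp} shows that the order $1/(\alpha^2\gamma)$ is exact. Theorem~\ref{stab} bounds the share of applicants who do not get their favorite feasible college. Together, Theorems~\ref{main} and~\ref{stab} extend the outcome results of ACH to arbitrary sequences of markets satisfying the two conditions.

A version of an example of Roth (1982) conveys the idea. There are three applicants and two colleges with one seat each:
\begin{align*}
\text{Acceptable colleges, best first:} &\qquad z:\ c \qquad\quad y:\ c,d \qquad\quad x:\ d,c\\
\text{Priorities, highest first:} &\qquad c:\ x,z,y \qquad\quad d:\ y,x.
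\end{align*}
If $z$ applies to $c$, she displaces $y$, who displaces $x$ from $d$, who displaces $z$. If $z$ submits nothing, she is again unmatched, but $x$ and $y$ keep their first choices. Her omission is costless and changes everyone else's assignment. Now suppose that $y$ sometimes finds $d$ unacceptable and says so. Then the chain sometimes stops at $y$, and $z$'s omission costs her a seat.

The key step turns this observation into a general inequality (Proposition~\ref{bossy}). The expected number of applicants whose best attainable option is altered by a given applicant's misreport is at most $2/(\alpha\gamma)$ times the probability that the misreport alters her own assignment. In this sense DA is non-bossy in expectation. A second argument, which looks only at pairs of applicants, passes from one misreport to arbitrarily many simultaneous ones.

This robustness does not follow from strategy-proofness, even when combined with exact non-bossiness. Top Trading Cycles (TTC) has both properties. Under our two conditions it can misassign every applicant with probability tending to one while the expected number of payoff-relevant mistakes tends to zero (Proposition~\ref{ttc}).

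\paragraph{Other Related Literature.}
Besides ACH, the closest work on mistakes is by Fack, Grenet and He (2019), who study application costs in large markets, and by Che, Hahm and He (2023), who treat priorities decided by lottery. Velez and Brown (2019) study exact equilibria in which truth-telling has positive probability. In their analysis, non-bossiness is what guarantees the truthful outcome under every prior, and a weaker property suffices under full-support priors. We allow costly errors and ask for a bound that is uniform over markets. We know of no earlier bound of this kind.

That a rejected application can affect others is central to Kesten (2010). Duque, Pereyra and Torres-Mart\'inez (2024) prove a local form of non-bossiness for DA that holds profile by profile. Ashlagi, Kanoria and Leshno (2017) and Sandholtz and Tai (2026) show how sensitive stable matchings can be to small changes in the population. Immorlica and Mahdian (2005) and Kojima and Pathak (2009) control rejection chains using short random lists and a large market, in order to study manipulation by the receiving side.

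We borrow one idea from a different literature. Abdulkadiro\u{g}lu, Pathak and Roth (2009) and Alva and Manjunath (2019) truncate preferences to show that comparisons between strategy-proof mechanisms reduce to comparisons of who is matched. Lemma~\ref{prefix} is a probabilistic form of their argument.

\medskip
Section~\ref{model} sets out the model, Section~\ref{results} states the results, and Section~\ref{sketch} explains the argument. Section~\ref{impl} draws implications for market design, and Section~\ref{concl} concludes. Complete proofs are in the appendices.

\section{Model Primitives}\label{model}

There are $n$ applicants and $m$ colleges. A random \emph{state} $Z$ determines each college's capacity and its strict priority order over applicants. The state may contain anything else, such as scores, lottery numbers or aggregate shocks. We do not restrict what applicants know about it.

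A \emph{list} is a possibly empty sequence of distinct colleges. Applicant $j$'s true list $\rho_j$ contains her acceptable colleges, best first. She prefers these to the outside option $\varnothing$, and prefers $\varnothing$ to every other college. She submits a list $R_j$. An \emph{economy} is a joint distribution of $(Z,\rho,R)$, so it includes behavior.

Let $\F_j$ be the information generated by $Z$ and by the true and submitted lists of everyone except $j$. Write $\pi\sqsubseteq\rho_j$ if $\pi$ is a prefix of $\rho_j$, with equality allowed. Unless stated otherwise, $\alpha,\gamma\in(0,1]$.

\begin{ass}[Uncertain outside options]\label{A1}
For every applicant $j$ and every nonempty list $\pi$,
\[
\Pr(\rho_j=\pi\mid\F_j)\ \ge\ \alpha\,\Pr(\pi\sqsubseteq\rho_j\mid\F_j).
\]
\end{ass}

\begin{ass}[Regularity]\label{A2}
For every applicant $j$, $\ \Pr(R_j=\rho_j\mid\F_j,\rho_j)\ge\gamma$.
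\end{ass}

In the leading case the pairs $(\rho_j,R_j)$ are independent given $Z$, and one may condition on $Z$ in place of $\F_j$. Applicants need not be identically distributed or use the same strategy. An untruthful applicant may omit colleges, reorder them, or add unacceptable ones.

Assumption~\ref{A2} is the regularity condition of ACH. Assumption~\ref{A1} holds in the multinomial logit model with an outside option. There, the chance that a list stops after $\pi$ is the outside option's logit share among the options not in $\pi$. Hence $\alpha$ can be any lower bound on its share among all options. The assumption also holds in the economy of ACH, with $Z$ the profile of scores, when utilities can be negative and the density of types is bounded above and away from zero. It has real content: it implies that $\E|\rho_j|\le1/\alpha$, and it excludes applicants known to accept each of several colleges.

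Let $\mu=\DA(R)$ be the actual outcome and $\nu=\DA(\rho)$ the truthful one. Define
\[
b_j=\DA_j(\rho_j,R_{-j}),
\]
the best option that $j$ can attain given the others' reports. A college is \emph{feasible} for $j$ if under $\mu$ it has a vacancy, admits $j$, or admits someone of lower priority than $j$. We study three random sets of applicants:
\begin{align*}
M&=\{j:\mu_j\ne b_j\}, \quad\text{those who make a payoff-relevant mistake;}\\
D&=\{j:\mu_j\ne\nu_j\}, \quad\text{those who miss their truthful assignment;}\\
B&=\{j:\mu_j\text{ is not $j$'s favorite among $\varnothing$ and her feasible colleges}\}.
\end{align*}
The set $B$ is empty exactly when $\mu$ is stable for the true preferences.

\section{Analysis of Outcomes under Mistakes}\label{results}

Our main result assumes nothing about equilibrium.

\begin{thm}\label{main}
In every economy satisfying Assumptions~\ref{A1} and~\ref{A2},
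\[
\E|D|\ \le\ \Big(1+\frac3\alpha\Big)\E|M|+\frac3\alpha\,\min\Big\{\frac{2\,\E|M|}{\alpha\gamma},\ \frac m\gamma\Big\}.
\]
In particular, $\E|D|\le\dfrac{10}{\alpha^2\gamma}\,\E|M|$.
\end{thm}

The benchmark $\nu$ is the applicant-optimal stable matching. The theorem therefore selects that matching even when there are many stable ones. It also shows what large colleges add. When $m$ is small relative to $n$, the multiplier improves to $1+3/\alpha$, up to a negligible additive term.

Without large colleges, the multiplier cannot be improved beyond an absolute constant. In the next theorem, an assumption with parameter zero is vacuous.

\begin{thm}\label{sharp}
Let $\alpha\in[0,1]$ and $\gamma\in[0,1/2]$. There are arbitrarily large one-to-one economies satisfying Assumptions~\ref{A1} and~\ref{A2} in which
\[
\E|M|\le 9\alpha^2\gamma\,n\qquad\text{and}\qquad \E|D|\ge n/25.
\]
\end{thm}

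Thus $\alpha^2\gamma$ is the critical order of the rate of payoff-relevant mistakes. Well below it, the truthful prediction is accurate in every market. At that order, it can fail for a constant share of applicants. The cases $\alpha=0$ and $\gamma=0$ show that neither assumption can be dropped, even for exact equilibria.

We turn to stability at the realized cutoffs. This does not follow at once from Theorem~\ref{main}, because one misassigned applicant can lower a cutoff and make a college feasible for many others.

\begin{thm}\label{stab}
Under Assumptions~\ref{A1} and~\ref{A2}, let $\varepsilon=\E|M|/n$. Then
\[
\frac{\E|B|}{n}\ \le\ \frac{31}{\alpha^2\gamma^2}\ \varepsilon\log\frac e\varepsilon,
\]
where the right side is zero if $\varepsilon=0$. The logarithm cannot be removed, even for $\alpha=1$ and any fixed $\gamma<1$.
\end{thm}

To apply these bounds to equilibria, let $j$ have utilities $u_j$ that represent her preferences, with $u_j(\varnothing)=0$. Let $g_j$ be the smallest utility gap between two distinct options, at least one of which has nonnegative utility. Say that \emph{near-ties are rare} along a sequence of economies if $n^{-1}\sum_j\Pr(g_j\le\delta)\to0$ as $\delta\to0$, uniformly along the sequence. This is automatic in the model of ACH.

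\begin{cor}\label{eq}
Take any sequence of economies that satisfy Assumptions~\ref{A1} and~\ref{A2} with fixed $\alpha$ and $\gamma$, along which near-ties are rare. Suppose that the average expected gain from switching to truth-telling tends to zero, as it does in a robust equilibrium in the sense of ACH. Then $\E|D|/n\to0$ and $\E|B|/n\to0$.
\end{cor}

The sequence need not converge or even grow, and all capacities may equal one. When Assumption~\ref{A1} holds in the economy of ACH, this corollary contains their Theorem~2 and Corollary~2. When all colleges are acceptable, Lemma~\ref{heads} below still yields their Theorem~2, but our results do not yield their Corollary~2.

\section{Proof Sketches: Non-Bossiness in Expectation}\label{sketch}

For distinct applicants $i$ and $j$, let
\[
b_j^i=\DA_j(\rho_i,\rho_j,R_{-ij})
\]
be $j$'s best attainable option once $i$'s report has been corrected.

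\begin{prop}\label{bossy}
Under Assumptions~\ref{A1} and~\ref{A2}, for every applicant $i$,
\[
\E\,\#\{j\ne i: b^i_j\ne b_j\}\ \le\ \frac{2}{\alpha\gamma}\,\Pr(i\in M).
\]
\end{prop}

The colleges that $j$ can attain form a \emph{menu} that does not depend on her own report. Suppose that correcting $i$ changes $j$'s choice from her menu. With probability at least $\alpha\gamma$, applicant $j$ is truthful and her list ends at the better of the two choices. In that event the correction changes whether $j$ is matched. But one report can change the matched status of at most two other applicants. By the rural hospitals theorem, it changes nobody's status unless it changes its author's assignment.

One might try to prove Theorem~\ref{main} by correcting reports one at a time. The difficulty is that each correction can make other misreports payoff-relevant, so the effects do not simply add up. We use the pairwise nature of stability instead. Let
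\[
J=\{j: b^i_j\ne b_j\text{ for some }i\ne j\},
\]
so that $\E|J|\le2\,\E|M|/(\alpha\gamma)$. Take two applicants outside $K=M\cup J$. If both switch to truth-telling, both keep their assignments. Since DA is stable for the submitted lists, neither can have justified envy toward the other. Thus $\mu$ becomes exactly stable once the members of $K$ are fixed in their seats.

Releasing the members of $K$ one at a time changes the matched status of at most $2|K|$ others. A second use of Assumption~\ref{A1} converts this bound on who is matched into a bound on where applicants are matched. The two uses account for the factor $\alpha^{-2}$.

\section{Implications for Market Design Research}\label{impl}

\subsection{Estimating Applicant Preferences}

Stability-based methods infer that an applicant prefers her assignment to her other feasible options (Fack, Grenet and He, 2019). This inference is wrong exactly for the applicants in $B$. Theorem~\ref{stab} bounds their share by the rate of payoff-relevant mistakes, up to a constant and a logarithm, however small the programs are. It does not address the separate question of whether feasible sets are exogenous.

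\subsection{Counterfactual Analysis}

A researcher who simulates truthful DA makes two errors: applicants are not truthful, and her model of their preferences is not exact. The two can be bounded together.

\begin{cor}\label{cf}
Let Assumptions~\ref{A1} and~\ref{A2} hold, let $\varepsilon=\E|M|/n$, and let the true lists be independent given $Z$. A researcher draws lists $\hat\rho_j$ independently given $Z$. Let $\tau$ be the expected average total variation distance between the conditional laws of $\hat\rho_j$ and $\rho_j$. There is a coupling under which
\[
\frac1n\,\E\,\#\{j:\DA_j(\hat\rho)\ne\mu_j\}\ \le\ \frac{10}{\alpha^2\gamma}\,\varepsilon+\Big(1+\frac3\alpha\Big)\tau .
\]
\end{cor}

Neither coefficient grows with the number of colleges.

\subsection{Choosing a Mechanism}

TTC (Abdulkadiro\u{g}lu and S\"onmez, 2003) is strategy-proof and non-bossy, so it may seem the safer mechanism when applicants err. By our criterion it is not. Define $M$ and $D$ as before, with TTC in place of DA.

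\begin{prop}\label{ttc}
Fix $\gamma\in(0,1)$. For every $m\ge2$ there is a one-to-one economy with $n=2m$ that satisfies Assumptions~\ref{A1} and~\ref{A2} with $\alpha=1$, in which TTC gives
\[
\E|M|=m(1-\gamma)\gamma^{m-1}\qquad\text{and}\qquad\Pr(|D|=n)=1-\gamma^m .
\]
\end{prop}

A long trading cycle needs all of its members to report it. Once two of them fail to do so, neither failure is payoff-relevant.

\section{Conclusion}\label{concl}

When outside options are uncertain and truth-telling has positive probability, the aggregate effect of misreporting under DA is controlled by how often misreports hurt their own authors. Market size can improve the multiplier, but the conclusion holds without it. Our constants are worst-case, and they are too large to certify a particular market with small programs at observed mistake rates. We leave open whether a linear bound extends to matching with contracts.

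\appendix

\section{The Deferred-Acceptance Mechanism and Standard Facts}

In DA, an applicant who is not being held applies to the next college on her list. The college holds its highest-priority applicants up to capacity and rejects the rest. The process ends when no further application is possible. A matching is \emph{stable} for a profile of lists if everyone is unmatched or assigned to a listed college, and nobody lists above her assignment a college that has a vacancy or admits someone of lower priority. We use four known facts.

\begin{description}
\item[(F1)] The outcome of DA does not depend on the order of applications. It is stable, and every applicant weakly prefers it to any other stable matching (Gale and Shapley, 1962; McVitie and Wilson, 1971).
\item[(F2)] Let the \emph{menu} $O_j(R_{-j})$ be the set of colleges $c$ that $j$ obtains by listing only $c$. For any list $r$, $\DA_j(r,R_{-j})$ is the first entry of $r$ in this menu, or $\varnothing$ if there is none. This restates strategy-proofness (Dubins and Freedman, 1981; Roth, 1982).
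\item[(F3)] All stable matchings match the same set of applicants (Gale and Sotomayor, 1985; Roth, 1986).
\item[(F4)] In a stable matching, the \emph{head} of a college is the highest-priority applicant, if any, who lists it above her assignment. The matching is the DA outcome if and only if there is no cycle of colleges in which the head of each is assigned to the next (Erdil and Ergin, 2008).
\end{description}

\section{Preliminary Theoretical Results}

\begin{lem}\label{one}
Suppose that two markets differ only in applicant $i$'s list and her positions in the priority orders. At most two other applicants are matched by DA in exactly one of the markets. If only her list differs and she receives the same assignment in both, there is no such applicant.
\end{lem}

\begin{proof}
By (F1), we may run DA without $i$ and then let her enter. Each later application causes at most one rejection, so at most one applicant is active at a time. The process ends when a vacant seat is filled or the active applicant exhausts her list. In either market, the set of other matched applicants is therefore the set matched without $i$, less at most one member. Two such sets differ in at most two elements.

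For the second claim, both outcomes are stable in the market where $i$ lists only her common assignment (or nothing, if it is $\varnothing$). Apply (F3).
\end{proof}

A list \emph{meets} a set of colleges if it contains one of them. For sets $O$ and $O'$, let $d_j(O,O')$ be the number of prefixes of $\rho_j$ that meet exactly one of the two. This is the distance in rank between $j$'s choices from $O$ and $O'$, where $\varnothing$ has rank $|\rho_j|+1$. In particular, it is at least one when the choices differ.

\begin{lem}\label{prefix}
Let $O$ and $O'$ be $\F_j$-measurable sets of colleges, and let $A$ be the event that $\rho_j$ meets exactly one of them. Under Assumption~\ref{A1},
\[
\alpha\,\E\,d_j(O,O')\le\Pr(A).
\]
Under Assumption~\ref{A2}, $\gamma\Pr(A)\le\Pr(A,\ R_j=\rho_j)$.
\end{lem}

\begin{proof}
Let $\Pi$ be the set of lists that meet exactly one of $O$ and $O'$. It is $\F_j$-measurable and does not contain the empty list. Hence
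\[
\alpha\,\E[d_j(O,O')\mid\F_j]=\alpha\sum_{\pi\in\Pi}\Pr(\pi\sqsubseteq\rho_j\mid\F_j)\le\sum_{\pi\in\Pi}\Pr(\rho_j=\pi\mid\F_j)=\Pr(A\mid\F_j).
\]
The second claim holds because $A$ is determined by $\F_j$ and $\rho_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bossy}]
Write $R^i=(\rho_i,R_{-i})$. For $j\ne i$, the menus $O_j(R_{-j})$ and $O_j(R^i_{-j})$ are $\F_j$-measurable. By (F2), $j$'s choices from them are $b_j$ and $b^i_j$. If $R_j=\rho_j$ and $\rho_j$ meets exactly one of these menus, then $j$ is matched in exactly one of $\DA(R)$ and $\DA(R^i)$. Lemma~\ref{prefix} therefore gives
\[
\alpha\gamma\,\Pr(b^i_j\ne b_j)\le\Pr\big(j\text{ is matched in exactly one of }\DA(R),\ \DA(R^i)\big).
\]
Sum over $j\ne i$. By Lemma~\ref{one}, there are at most two such applicants if $i\in M$, and none otherwise.
\end{proof}

Call a set of applicants $K\supseteq M$ a \emph{cover} if, whenever $i\notin K$ prefers a college $c$ to $\mu_i$, college $c$ is full under $\mu$ and all its admitted applicants outside $K$ outrank $i$.

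\begin{lem}\label{cover}
If $i\notin M$ prefers a college $c$ to $\mu_i$, then $c$ is full under $\mu$. Both $M\cup J$ and $M\cup B$ are covers.
\end{lem}

\begin{proof}
Since $\mu_i=b_i$, college $c$ is acceptable to $i$ and is not in her menu. Suppose that $c$ has a vacancy under $\mu$. The number of applicants a college holds never falls during DA, so $c$ also has a vacancy when DA is run without $i$. Then $i$ obtains $c$ by listing only $c$, a contradiction.

Next suppose that $i,j\notin M\cup J$, that $i$ prefers $c=\mu_j$ to $\mu_i$, and that $i$ outranks $j$ at $c$. At the profile $(\rho_i,\rho_j,R_{-ij})$, applicant $i$ receives $b^j_i=b_i=\mu_i$ and applicant $j$ receives $b^i_j=b_j=c$. So $i$ and $c$ block the DA outcome at that profile, contradicting (F1). Thus $M\cup J$ is a cover. The set $M\cup B$ is a cover by the definition of $B$.
\end{proof}

\begin{lem}\label{repair}
If $K$ is a cover, at most $2|K|$ applicants outside $K$ are matched in exactly one of $\mu$ and $\nu$.
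\end{lem}

\begin{proof}
For $S\subseteq K$, define market $S$ as follows. Each $h\in S$ lists only $\mu_h$ (or nothing, if she is unmatched), and everyone else is truthful. At every college, members of $S$ outrank non-members, and the order within each group is the original one.

The matching $\mu$ is stable in market $K$. Members of $K$ list nothing above their assignments. An applicant outside $K$ is not in $M$, so her assignment is acceptable or $\varnothing$, and any college she prefers is full of applicants who outrank her in market $K$. By (F3), DA in market $K$ matches the same applicants as $\mu$.

Now remove the members of $S$ one at a time, from $S=K$ to $S=\emptyset$, where the outcome is $\nu$. Each step changes only one applicant's list and priority positions. By Lemma~\ref{one}, it changes the matched status of at most two applicants outside $K$.
\end{proof}

The last lemma is needed only for the term $m/\gamma$ in Theorem~\ref{main}.

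\begin{lem}\label{heads}
Under Assumption~\ref{A2}, $\E|B\setminus M|\le m(1-\gamma)/\gamma$.
\end{lem}

\begin{proof}
Let $H_i$ be the event that $i$ is the head of some college in $\mu'=\DA(R^i)$, where $R^i=(\rho_i,R_{-i})$. We claim that $i\in B\setminus M$ implies $H_i$.

If $i\in B\setminus M$, then $\mu'_i=\mu_i$, and $i$ prefers some feasible college $c$ to $\mu_i$. By Lemma~\ref{cover}, $c$ is full under $\mu$, so it admits someone of lower priority than $i$. Let $R''$ be the profile in which $i$ lists only $\mu_i$ (or nothing) and the others submit $R_{-i}$. Both $\mu$ and $\mu'$ are stable for $R''$.

Suppose that $H_i$ fails. Then $\mu'$ has the same heads under $R''$ as under $R^i$, so $\mu'=\DA(R'')$ by (F4). Under $\mu'$, college $c$ is full of applicants who outrank $i$. One of them is not at $c$ under $\mu$. By (F1), she lists $c$ above her assignment in $\mu$, and so she blocks $\mu$ with $c$. This contradiction proves the claim.

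A truthful applicant is never in $B$, and $H_i$ is determined by $\F_i$ and $\rho_i$. Hence
\[
\Pr(i\in B\setminus M)\le\Pr(H_i,\ R_i\ne\rho_i)\le\frac{1-\gamma}{\gamma}\Pr(H_i,\ R_i=\rho_i).
\]
On the last event, $i$ is a head in $\mu$. There are at most $m$ heads, so summing over $i$ gives the result.
\end{proof}

\section{Proofs of Theorems and Corollaries}

\subsection{Proof of Theorem~\ref{main}}

Let
\[
\Delta=\sum_j d_j\big(O_j(R_{-j}),\,O_j(\rho_{-j})\big).
\]
Both menus in the $j$th term are $\F_j$-measurable, and $j$'s choices from them are $b_j$ and $\nu_j$. An applicant in $D\setminus M$ has $b_j\ne\nu_j$, so $|D|\le|M|+\Delta$.

Let $K$ be a cover. Outside $K$ we have $b_j=\mu_j$. By Lemmas~\ref{prefix} and~\ref{repair},
\[
\alpha\,\E\Delta\le\E\,\#\{j:\text{exactly one of }b_j,\nu_j\text{ is }\varnothing\}\le\E\big[\,|K|+2|K|\,\big].
\]
By Lemma~\ref{cover}, we may take $K=M\cup J$ or $K=M\cup B$. In the first case, summing Proposition~\ref{bossy} over $i$ gives $\E|K|\le\E|M|+2\,\E|M|/(\alpha\gamma)$. In the second, Lemma~\ref{heads} gives $\E|K|\le\E|M|+m/\gamma$. This proves the first inequality of the theorem. Since $\alpha,\gamma\le1$, it also gives
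\begin{equation}\label{both}
\E|D|\le\E|M|+\E\Delta\le\frac{10}{\alpha^2\gamma}\,\E|M|.
\end{equation}
\qed

\subsection{Proof of Theorem~\ref{sharp}}

Let $T=\lceil1/\alpha\rceil$, or $T=1$ if $\alpha=0$. There is an applicant $x_0$. Each \emph{level} $t=1,\dots,T$ has applicants $x_t,y_t$ and colleges $c_t,d_t$ with one seat each. The priorities are
\[
c_t:\ x_t,\,x_{t-1},\,y_t\qquad\qquad d_t:\ y_t,\,x_t,
\]
with all other applicants ranked lower. Each applicant has a full list and a faulty list:
\[
\begin{array}{c|l|l}
&\text{full list}&\text{faulty list}\\\hline
x_0&c_1&\text{empty}\\
y_t&c_t,\,d_t&c_t,\,d_t\\
x_t&d_t,\,c_{t+1},\,c_t&d_t,\,c_t
\end{array}
\]
The entry $c_{T+1}$ is deleted. An applicant's true list is her full list, cut after each non-final entry independently with probability $\alpha$. With probability $\gamma$ she is \emph{careful} and submits her true list. Otherwise she submits her faulty list. All draws are independent, so both assumptions hold.

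\emph{Payoff-relevant mistakes.} Call level $t$ \emph{exposed} if $x_t$ or $y_t$ is careful and has a cut list. This has probability at most $3\alpha\gamma$. For $s\ge0$, let $E_s$ be the event that, for some $t>s$, level $t$ is exposed and $x_{s+1},\dots,x_{t-1}$ are all careful. Then
\[
\Pr(E_s)\le\sum_{t>s}\gamma^{t-s-1}\,3\alpha\gamma\le6\alpha\gamma .
\]

We show by downward induction on $s<T$ that, outside $E_s$, college $c_{s+1}$ is not in the menu of $x_s$. Let $x_s$ list only $c_{s+1}$. Level $s+1$ is not exposed, so $x_s$ displaces $y_{s+1}$, who displaces $x_{s+1}$ from $d_{s+1}$. If $x_{s+1}$ is careful and $s+1<T$, she next tries $c_{s+2}$. In that case $E_{s+1}$ fails, so she is eventually rejected there by the induction hypothesis. In every case she then applies to $c_{s+1}$ and displaces $x_s$.

It follows that $\Pr(x_0\in M)\le6\alpha\gamma$. Now consider level $t$. Unless $x_0,\dots,x_{t-1}$ are all careful, which has probability $\gamma^t$, both its applicants get their first choices. Otherwise, an applicant at level $t$ can be in $M$ only if her list is cut, or if she is $x_t$ and $E_t$ occurs. These events are independent of the lower levels. They contribute at most $3\alpha+6\alpha\gamma\le6\alpha$ in expectation. Therefore
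\[
\E|M|\le6\alpha\gamma+6\alpha\sum_{t\ge1}\gamma^t\le18\alpha\gamma .
\]

\emph{Changed assignments.} With probability at least $1/2$, applicant $x_0$ is not careful, and then $\mu$ assigns every $y_t$ to $c_t$. Under truth-telling, $x_{t-1}$ displaces $y_t$ from $c_t$ whenever no list at levels $1,\dots,t-1$ is cut after its first entry. Hence
\[
\E|D|\ge\frac12\sum_{t=1}^T(1-\alpha)^{2(t-1)} .
\]

If $\alpha>0$, the right side is at least $(1-e^{-2})/(4\alpha)\ge1/(5\alpha)$, and $n=2T+1$ lies between $2/\alpha$ and $5/\alpha$. Both claimed bounds follow. If $\alpha=0$, then $n=3$, $\E|M|=0$ and $\E|D|\ge1/2$. Independent disjoint copies give arbitrarily large economies. \qed

\subsection{Proof of Theorem~\ref{stab}}

If $\varepsilon=0$, then $\mu=\nu$ almost surely and $B$ is empty. If $\varepsilon=1$, the bound is trivial. Assume $0<\varepsilon<1$ and fix an integer $k\ge1$.

Let $W_c$ be the set of applicants who prefer college $c$ to their assignment in $\nu$, ordered by priority at $c$. It is determined by $(Z,\rho)$. Each $i\in B\setminus D$ belongs to $W_c$ for some college $c$ that is feasible for her under $\mu$. We count such pairs $(i,c)$ in three groups.

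\begin{enumerate}
\item \emph{Applicant $i$ is among the first $k$ members of $W_c$.} Under $\nu$, college $c$ is full of applicants who outrank $i$. Under $\mu$ it is not, so $c=\nu_j$ for some $j\in D$. There are at most $k|D|$ such pairs.

\item \emph{Some $h$ among the $k$ members just ahead of $i$ in $W_c$ is truthful.} Then $c$ is feasible for $h$, so $h$ weakly prefers $\mu_h=b_h$ to $c$. She also prefers $c$ to $\nu_h$. Hence the prefix of $\rho_h$ ending at $c$ is counted in $\Delta$. Each pair $(h,c)$ accounts for at most $k$ pairs $(i,c)$, so there are at most $k\Delta$ such pairs.

\item \emph{There are $k$ members just ahead of $i$, and all are untruthful.} Given $(Z,\rho)$, this has probability at most $(1-\gamma)^k$, by repeated use of Assumption~\ref{A2}. There are at most $\sum_i|\rho_i|$ pairs with $i\in W_c$. Summing Assumption~\ref{A1} over $\pi$ gives $\E|\rho_i|\le1/\alpha$. So the expected number of such pairs is at most $n(1-\gamma)^k/\alpha$.
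\end{enumerate}

Adding $|D|$ for the members of $B\cap D$ and using \eqref{both},
\[
\frac{\E|B|}{n}\le(2k+1)\,\frac{10\,\varepsilon}{\alpha^2\gamma}+\frac{(1-\gamma)^k}{\alpha}.
\]
Take $k=\lceil\gamma^{-1}\log(1/\varepsilon)\rceil$. Then $(1-\gamma)^k\le\varepsilon$ and $2k+1\le3\gamma^{-1}\log(e/\varepsilon)$, which gives the bound.

For the last claim, take colleges $c,d$ with one seat each and applicants $x,y,z_1,\dots,z_{n-2}$. Applicant $y$ accepts only $d$, and all others accept only $c$, so $\alpha=1$. College $c$ ranks $x$ first and $y$ last, and college $d$ ranks $y$ first. Independently, each applicant is truthful with probability $\gamma$. Otherwise $x$ submits $(d,c)$, $y$ submits $(c,d)$, and $z_t$ submits nothing.

College $c$ is never in the menu of any $z_t$. If at least one applicant is truthful, $x$ gets $c$ and $y$ gets $d$, so $M=B=\emptyset$. If nobody is, $y$ gets $c$ and $x$ gets $d$, so $M=\{x,y\}$ and $B$ contains everyone. Thus $\varepsilon=2(1-\gamma)^n/n$ and $\E|B|/n=\varepsilon n/2$. As $n\to\infty$, the latter is of order $\varepsilon\log(1/\varepsilon)$. \qed

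\subsection{Proofs of Corollaries~\ref{eq} and~\ref{cf}}

The gain $u_j(b_j)-u_j(\mu_j)$ is nonnegative, and it is at least $g_j$ when $j\in M$. For every $\delta>0$,
\[
\Pr(j\in M)\le\Pr(g_j\le\delta)+\delta^{-1}\,\E[u_j(b_j)-u_j(\mu_j)].
\]
Average over $j$, take the limit along the sequence, and then let $\delta\to0$. This gives $\E|M|/n\to0$, and Corollary~\ref{eq} follows from Theorems~\ref{main} and~\ref{stab}.

For Corollary~\ref{cf}, couple $\hat\rho_j$ maximally with $\rho_j$ given $Z$, independently across $j$. Then $H=\{j:\hat\rho_j\ne\rho_j\}$ has $\E|H|=\tau n$. By Lemma~\ref{one}, at most $2|H|$ applicants outside $H$ are matched in exactly one of $\nu$ and $\DA(\hat\rho)$.

By independence, the inequality in Assumption~\ref{A1} holds conditionally on $Z$ and $(\rho_i,\hat\rho_i)_{i\ne j}$. The first part of Lemma~\ref{prefix} therefore applies to the menus $O_j(\rho_{-j})$ and $O_j(\hat\rho_{-j})$. As in the proof of Theorem~\ref{main},
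\[
\E\,\#\{j:\DA_j(\hat\rho)\ne\nu_j\}\le\E|H|+\frac3\alpha\,\E|H| .
\]
Adding \eqref{both} completes the proof. \qed

\subsection{Proof of Proposition~\ref{ttc}}

In TTC, each remaining college points to its highest-priority remaining applicant. Each applicant points to her first listed remaining college, and leaves unmatched if there is none. Applicants in a cycle receive the colleges they point to, and the process repeats.

Take colleges $c_1,\dots,c_m$ with one seat each, indexed modulo $m$. Applicant $x_t$ accepts only $c_{t+1}$, and applicant $y_t$ accepts only $c_t$. College $c_t$ ranks $x_t$ first and $y_t$ second. Every $y_t$ is truthful. Independently, each $x_t$ is truthful with probability $\gamma$ and otherwise submits nothing.

A cycle containing one $x_t$ must contain all of them. If they are all truthful, they are all matched and no $y_t$ is. Otherwise no $x_t$ is matched, and every $y_t$ gets $c_t$. Hence $|D|=n$ with probability $1-\gamma^m$. Finally, $x_t\in M$ exactly when she alone is untruthful, which has probability $(1-\gamma)\gamma^{m-1}$. \qed

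\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abdulkadiro\u{g}lu, A., P. Pathak and A. Roth (2009). Strategy-proofness versus efficiency in matching with indifferences: Redesigning the NYC high school match. \emph{American Economic Review} 99.

Abdulkadiro\u{g}lu, A. and T. S\"onmez (2003). School choice: A mechanism design approach. \emph{American Economic Review} 93.

Alva, S. and V. Manjunath (2019). Strategy-proof Pareto-improvement. \emph{Journal of Economic Theory} 181.

Artemov, G., Y.-K. Che and Y. He (2022). Stable matching with mistaken agents. arXiv:2207.13939.

Ashlagi, I., Y. Kanoria and J. Leshno (2017). Unbalanced random matching markets: The stark effect of competition. \emph{Journal of Political Economy} 125.

Che, Y.-K., D. W. Hahm and Y. He (2023). Leveraging uncertainties to infer preferences: Robust analysis of school choice. Working paper.

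Dubins, L. and D. Freedman (1981). Machiavelli and the Gale--Shapley algorithm. \emph{American Mathematical Monthly} 88.

Duque, E., J. Pereyra and J. P. Torres-Mart\'inez (2024). Local non-bossiness. arXiv:2406.01398.

Erdil, A. and H. Ergin (2008). What's the matter with tie-breaking? Improving efficiency in school choice. \emph{American Economic Review} 98.

Fack, G., J. Grenet and Y. He (2019). Beyond truth-telling: Preference estimation with centralized school choice and college admissions. \emph{American Economic Review} 109.

Gale, D. and L. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69.

Gale, D. and M. Sotomayor (1985). Some remarks on the stable matching problem. \emph{Discrete Applied Mathematics} 11.

Immorlica, N. and M. Mahdian (2005). Marriage, honesty, and stability. \emph{Proceedings of SODA}.

Kesten, O. (2010). School choice with consent. \emph{Quarterly Journal of Economics} 125.

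Kojima, F. and P. Pathak (2009). Incentives and stability in large two-sided matching markets. \emph{American Economic Review} 99.

McVitie, D. and L. Wilson (1971). The stable marriage problem. \emph{Communications of the ACM} 14.

Rees-Jones, A. (2018). Suboptimal behavior in strategy-proof mechanisms: Evidence from the residency match. \emph{Games and Economic Behavior} 108.

Roth, A. (1982). The economics of matching: Stability and incentives. \emph{Mathematics of Operations Research} 7.

Roth, A. (1986). On the allocation of residents to rural hospitals: A general property of two-sided matching markets. \emph{Econometrica} 54.

Sandholtz, W. and A. Tai (2026). Continuity of stable marriage correspondences. arXiv:2610.17460.

Velez, R. and A. Brown (2019, since revised). Robust implementation in approximate payoff-monotone equilibrium. arXiv:1907.12408.

\endgroup
\end{document}
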